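\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\sG}{\mathsf G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\eqd}{\overset{d}{=}}

\title{A classification of invariances in half-space last passage percolation\\ and directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
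\maketitle

\begin{abstract}
We prove shift and rearrangement invariance for half-space geometric and exponential last passage percolation and the half-space log-gamma polymer, for arbitrary finite families of boxes. The boxes need not cross the diagonal or each other. The only hypothesis is a condition on pairs of boxes. For boxes that are not single points, we show that this condition is also necessary: a permutation of the parameters preserves a joint law for all parameter values if and only if it preserves the two-point laws. For ordered families the one-point laws suffice, which gives a half-space analogue of a theorem of Galashin.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

In several integrable models, some observables can be moved relative to others without changing their joint law. This was discovered by Borodin, Gorin and Wheeler \cite{BGW}. For ordered families of height functions in the colored stochastic six-vertex model, Galashin \cite{Gal} showed that a transformation preserving the marginals preserves the joint law. He did so by factoring it into \emph{flips}. Dauvergne \cite{Dau} used the RSK correspondence to construct a large class of invariances of full-space last passage percolation (LPP) and the log-gamma polymer. Related results concern permutations of parameters \cite{BEMSS} and fillings of moon polyominoes \cite{Rub,JL}.

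Less is known in a half space. He \cite{He} proved shift invariance for the half-space six-vertex model, for observables that cross the diagonal. In \cite[\S1.5]{He} he asked whether Galashin's theorem has a half-space version, whether observables that do not cross the diagonal can be shifted, and which invariances hold for an arbitrary collection. Dauvergne and Zhang \cite{DZ} proved parameter symmetries of half-space LPP and polymers in which the boxes stay fixed. The closest work to ours is that of Lou \cite{Lou}, who proved shift invariance for these models under two restrictions. All boxes must cross a common square on the diagonal, and they must form either a tower or a system of disjoint families crossed by one further family.

We remove both restrictions, and we determine exactly which permutations of the parameters give an invariance. This answers He's three questions for LPP and the log-gamma polymer. Placing all boxes far above the diagonal gives the corresponding full-space statements. To our knowledge the classification is new there as well.

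\subsection{Setup and notation}

A \emph{box} is a product $u=I_u\times J_u$ of two nonempty finite intervals of $\Z$. Here $I_u$ indexes the columns and $J_u$ the rows. We write $(i,j)^\top=(j,i)$, and call a set $U$ of boxes \emph{symmetric} if $U^\top=U$. Two points are \emph{comparable} if one is weakly northeast of the other. We partially order boxes by
\[
v\le h\quad\iff\quad I_v\subseteq I_h\ \text{ and }\ J_h\subseteq J_v .
\]
In this case $h$ \emph{crosses} $v$ horizontally and $v$ crosses $h$ vertically. Boxes that intersect without crossing are \emph{linked}, written $u\sim w$. A box \emph{crosses the diagonal} if it crosses its own transpose.

The environment $M=M_{\alpha,c}$ is a symmetric array on $\Z^2$ whose entries with $i\le j$ are independent. It is of one of three types.
\begin{itemize}
\item \emph{Geometric LPP:} $\mathbb P(M_{ij}=k)\propto(\alpha_i\alpha_j)^k$ for $i<j$, and $\mathbb P(M_{ii}=k)\propto(c\alpha_i)^k$.
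\item \emph{Exponential LPP:} $M_{ij}$ has rate $\alpha_i+\alpha_j$ for $i<j$, and $M_{ii}$ has rate $c+\alpha_i$.
\item \emph{Log-gamma polymer:} $M_{ij}$ for $i<j$, and $2M_{ii}$, are inverse-gamma with parameters $\alpha_i+\alpha_j$ and $c+\alpha_i$.
\end{itemize}
We allow all parameters for which these laws exist. The environment is \emph{homogeneous} if $\alpha$ is constant.

A \emph{$k$-path} of $u$ is the union of $k$ disjoint up-right paths from the first $k$ points of its bottom row to the last $k$ points of its top row. Using the left and right columns instead gives the same sets \cite[Lemma~2.2]{Lou}. For a finite set $U$ of boxes and $\bk\in\Z_{\ge0}^U$, put
\[
Z_M(\bk)=\max\sum_{u\in U}\sum_{x\in\pi_u}M_x\quad\text{(LPP)},
\qquad
Z_M(\bk)=\sum\prod_{u\in U}\prod_{x\in\pi_u}M_x\quad\text{(polymer)}.
\]
The maximum and the outer sum run over families of pairwise disjoint $k_u$-paths $\pi_u$ of the boxes $u$. An empty maximum is $-\infty$. We call all these quantities \emph{passage values}, and write $Z_M(u)$ for the value of one path in one box. Let $\bZ_M(U)=(Z_M(\bk))_{\bk}$. This is the collection $Z_M|_{\mathcal E_D(U)}$ of \cite{Dau,Lou}. When we compare $\bZ_M(U)$ with $\bZ_{M'}(U')$, the index $\bk$ is carried along the given bijection $U\to U'$.

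\subsection{Main results}

All results hold for each of the three models. We begin with shifts.

\begin{theorem}\label{thm:shift}
Let $U$ be a finite symmetric set of boxes, and let $f(u)=u+d_u$, where $d_u\in\Z^2$ and $d_{u^\top}=d_u^\top$. Assume the following for all $u,v,w\in U$.
\begin{enumerate}
\item[(i)] $u\cap w=\emptyset$ if and only if $f(u)\cap f(w)=\emptyset$, and $u\le w$ if and only if $f(u)\le f(w)$.
\item[(ii)] If $u\sim w$, then $d_u=d_w$.
\item[(iii)] If $v\le u\sim w$ and $v\cap w=\emptyset$, then $v$ is to the left of $w$ if and only if $f(v)$ is to the left of $f(w)$.
\item[(iv)] If $u,w$ are equal or joined by a chain of links, then the values of $\alpha$ on $[\min I_u,\max I_w]$ are a permutation of the values of $\alpha'$ on $[\min I_{f(u)},\max I_{f(w)}]$.
\end{enumerate}
Then $\bZ_{M_{\alpha,c}}(U)\eqd\bZ_{M_{\alpha',c}}(f(U))$.
\end{theorem}

Condition (iv) is automatic when $\alpha=\alpha'$ is constant. The theorem contains the main results of \cite{Lou}, namely Theorems~1.2--1.5, 3.13, 3.14 and 3.16 there; see Subsection~\ref{sec:intro-proofs}. For a new example, take
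\[
u=[0,10]\times[8,14],\qquad w_t=[1+t,4+t]\times[3+t,16+t].
\]
Both boxes meet the diagonal and neither crosses it. In a homogeneous environment, the law of $(Z_M(u),Z_M(w_t))$ is the same for $t=-1,0,1,2,3$.

Condition (iii) cannot be dropped. Let $u=[1,3]\times[11,12]$ and $w=\{(2,11)\}$, and let $v$ be a column of $u$. In LPP, $Z_M(u)\ge Z_M(v)+Z_M(w)$ holds surely if $v$ is the third column. It fails with positive probability if $v$ is the first.

Shifts are a special case of the following maps. Let $U,U'$ be finite symmetric sets of boxes. A \emph{rearrangement} is a bijection $\sigma:\bigcup U\to\bigcup U'$ that commutes with transposition, induces a bijection $U\to U'$, and sends each column of each $u\in U$ onto a column of $\sigma u$. It is \emph{admissible} if the following holds for all $u,w\in U$.
\begin{itemize}
\item[(C)] Suppose that $y\in u\cap w$, and that $x\in u$ shares neither a row nor a column with $w$. Then $x,y$ are comparable if and only if $\sigma x,\sigma y$ are.
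\end{itemize}
This condition is vacuous unless $u\sim w$.

\begin{theorem}\label{thm:main}
Let $\sigma$ be an admissible rearrangement, and suppose that $\alpha'_{i'}=\alpha_i$ whenever $\sigma(i,j)=(i',j')$. Then $\bZ_{M_{\alpha,c}}(U)\eqd\bZ_{M_{\alpha',c}}(U')$.
\end{theorem}

The next theorem shows that (C) is the exact condition.

\begin{theorem}\label{thm:class}
Let $\tau$ be a permutation of $\Z$, and define $\alpha'$ by $\alpha'_{\tau(i)}=\alpha_i$. Let $u_1,\dots,u_n$ and $u_1',\dots,u_n'$ be boxes, with no $u_a$ a single point. The following are equivalent.
\begin{enumerate}
\item[(1)] For all $\alpha,c$, we have $(Z_{M_{\alpha,c}}(u_a))_{a\le n}\eqd(Z_{M_{\alpha',c}}(u'_a))_{a\le n}$.
\item[(2)] For all $\alpha,c$, these two vectors have the same one- and two-dimensional marginals.
\item[(3)] The map $\tau\times\tau$ sends each $u_a$ onto $u_a'$ or its transpose, and it satisfies \textup{(C)} on the set $\{u_a,u_a^\top:a\le n\}$.
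\end{enumerate}
\end{theorem}

Call a family \emph{ordered} if the following holds for any two intersecting boxes among its members and their transposes: neither lower-left corner is strictly northeast of the other, and likewise for the upper-right corners. This includes all families whose starting points lie on one symmetric down-right path and whose endpoints lie on another.

\begin{corollary}\label{cor:ordered}
Let $\tau$ and $\alpha'$ be as above, and let $(u_a)$ and $(u_a')$ be ordered families. If $Z_{M_{\alpha,c}}(u_a)\eqd Z_{M_{\alpha',c}}(u'_a)$ for each $a$ and all $\alpha,c$, then these identities hold jointly in $a$.
\end{corollary}

\begin{remark}
Some hypothesis on single points is needed in Theorem~\ref{thm:class}. Take $u=[1,2]\times[1,3]$, $w=\{(2,1)\}$ and $\tau=(1\,2)$. In LPP, $Z_M(u)-M_{12}$ is independent of $M_{12}$, and the laws of $Z_M(u)$ and $M_{12}$ are symmetric in $\alpha_1,\alpha_2$. So (1) holds, while (C) fails.

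Theorem~\ref{thm:class} concerns identities valid for all parameter values. We do not classify coincidences at special values, or symmetries that exchange $c$ with some $\alpha_i$.
\end{remark}

\begin{remark}
The half-space polymer is often defined with paths confined to $\{i\ge j\}$ and diagonal weights $2M_{ii}$. Reflecting excursions from the diagonal shows that its partition function from $x$ to $y$ is the sum of ours from $x$ to $y$ and from $x$ to $y^\top$. Our invariances apply to it when these boxes are included in $U$.
\end{remark}

\subsection{Idea of proof}

As in \cite{Gal}, we factor a rearrangement into flips. Suppose that every box meeting a rectangle $B$ crosses it. Given the RSK shape of $B$, its horizontal and vertical passage values are independent, so one set can be turned by $180^\circ$ while the other is kept. This is the basic argument of \cite{Dau}.

Two new ingredients are needed. First, we extend the argument to a rectangle $B$ that overlaps $B^\top$, in the presence of boxes that cross $B$ horizontally and $B^\top$ vertically. The probabilistic input is the conditional identity of \cite{Lou}. It is combined with a deterministic exchange of RSK patterns (Lemma~\ref{lem:exchange}).

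Second, we drop the requirement that the boxes lie in a plane. We treat a box as a pair of words, and require only that any two boxes fit together. A flip then becomes a local operation, and two short inductions connect any two admissible configurations.

\subsection{Organization of the text}

Section~\ref{sec:prelim} recalls the RSK facts we use and studies a strip through the diagonal. Section~\ref{sec:main} introduces flips and proves the theorems.

\section{Preliminary results}\label{sec:prelim}

Exponential LPP is the $\varepsilon\downarrow0$ limit of geometric LPP with parameters $e^{-\varepsilon\alpha_i}$, $e^{-\varepsilon c}$ and weights multiplied by $\varepsilon$. Until Subsection~\ref{sec:converse} we therefore consider only geometric LPP and the polymer. Whenever we say that one quantity is a function of another, the function is semialgebraic or has a countable domain, so it is measurable.

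A \emph{word} is a finite sequence of distinct letters. In set notation, a word stands for its set of letters. We write $\bar K$ for the reversal of $K$, and $J\preceq L$ if $J$ is a \emph{factor} of $L$, that is, a consecutive subword. An array on $(K,L)$ has its columns listed by $K$ from left to right and its rows by $L$ from bottom to top. Its \emph{half-turn} is the same array listed by $(\bar K,\bar L)$.

\subsection{The RSK and geometric RSK correspondences}

Let $X$ be an array on $(K,L)$, and let $X_J$ be its restriction to the rows $J\preceq L$. The \emph{shape} $\lambda(X)$ is the list of its $k$-path values for all $k$. It is invariant under half-turns and transposition. Let $\sH(X)$ be the collection of all passage values of disjoint paths with prescribed endpoints from the left column to the right column. Define $\sV(X)$ likewise from the bottom row to the top row, so that $\sV(X)=\sH(X^\top)$. Note that $\sH(X)$ determines every $\sH(X_J)$ and $\lambda(X_J)$.

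\begin{proposition}\label{prop:rsk}
\leavevmode
\begin{enumerate}
\item[(a)] $\sH(X)$ is a function of the shapes $\lambda(X_J)$, where $J$ ranges over the initial factors of $L$.
\item[(b)] If $X$ and $Y$ have the same dimensions and shape, there is a unique array $[X,Y]$ with $\sH([X,Y])=\sH(X)$ and $\sV([X,Y])=\sV(Y)$.
\item[(c)] If every box with $k_u>0$ that meets a rectangle crosses it vertically, then $Z(\bk)$ depends on the array $X$ in that rectangle only through $\sV(X)$. The same holds for horizontal crossings and $\sH(X)$.
\end{enumerate}
\end{proposition}

Part (a) is \cite[Proposition~3.2]{Dau}; see also \cite{NY}. It says that $\sH(X)$ and $\sV(X)$ are equivalent to the two RSK patterns of $X$. Part (b) is then the bijectivity of RSK \cite[\S7.11]{Sta} or geometric RSK \cite{NY,OSZ}. Part (c) is \cite[Proposition~3.1]{Dau}. It follows by cutting each path where it enters and leaves the rectangle, so it does not depend on how the boxes are arranged elsewhere. No symmetry of the weights is needed.

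\subsection{Push-forward laws}

A \emph{full-space array} with column parameters $a$ and row parameters $b$ has independent entries. They are geometric with parameter $a_ib_j$, or inverse-gamma with parameter $a_i+b_j$.

\begin{proposition}\label{prop:laws}
For each $a$ and each number of rows there is a probability kernel $\kappa_a$ with the following properties.
\begin{enumerate}
\item[(a)] For a full-space array $X$ with any row parameters, the conditional law of $\sV(X)$ given $\sH(X)$ is $\kappa_a(\lambda(X),\cdot)$. The law of $\sH(X)$ is invariant under permutations of $a$.
\item[(b)] For a square half-space array $X$ with parameters $(a,c)$, the conditional law of $\sV(X)$ given $\lambda(X)$ is $\kappa_a(\lambda(X),\cdot)$. The law of $\lambda(X)$ is invariant under permutations of $a$, and is absolutely continuous with respect to its law in \textup{(a)}.
\end{enumerate}
\end{proposition}

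In (a), the joint weight of the two patterns is a product of a factor depending on $a$ and a factor depending on $b$. The total mass of the first factor at a given shape is a Schur or Whittaker function, which is symmetric in $a$. See \cite[\S7.12]{Sta}, \cite[Corollary~3.3]{OSZ} and \cite[Theorems~2.2 and~4.17]{Dau}. Part (b) is \cite[Theorem~3.1, Lemma~3.5 and Proposition~3.10]{Lou}, which build on \cite{BR,OSZ}.

\subsection{A strip through the diagonal}

Let $X$ be the restriction of a half-space environment to $(K,L)$, and put $a=(\alpha_i)_{i\in K}$. Assume that either $K\cap L=\emptyset$, or $L=AKC$ for possibly empty words $A,C$. In the second case the middle block $X_K$ is symmetric. Define
\[
\sG(X)=\begin{cases}
\sH(X),&K\cap L=\emptyset,\\
\bigl(\lambda(X_J):K\preceq J\preceq L\bigr),&L=AKC.
\end{cases}
\]
The next lemma uses the change of measure from the proof of \cite[Theorem~3.18]{Lou}.

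\begin{lemma}\label{lem:strip}
The conditional law of $\sV(X)$ given $\sG(X)$ is $\kappa_a(\lambda(X),\cdot)$. The law of $\sG(X)$ is invariant under permutations of $a$.
\end{lemma}

\begin{proof}
The disjoint case is Proposition~\ref{prop:laws}(a). In the other case, form $\hat X$ by replacing $X_K$ with an independent full-space block with column parameters $a$ and all row parameters equal to $c$. Then $\hat X$ is a full-space array. Since $\sG(\hat X)$ is a function of $\sH(\hat X)$ and includes $\lambda(\hat X)$, both claims hold for $\hat X$.

By Proposition~\ref{prop:rsk}(c), the pair $(\sG(X),\sV(X))$ is a function of $(X_A,\sV(X_K),X_C)$. By Proposition~\ref{prop:laws}(b), the law of this triple has a density $\rho_a(\lambda(X_K))$ with respect to the law of the same triple for $\hat X$, and $\rho_a$ is symmetric in $a$. As $\lambda(X_K)$ is a coordinate of $\sG(X)$, this change of measure preserves both claims.
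\end{proof}

\begin{lemma}\label{lem:exchange}
Let $L=AKC$, and let $X,Y$ be arrays on $(K,L)$ with symmetric middle blocks and $\sG(X)=\sG(Y)$. Let $X^Y$ be the array with blocks $(Y_A,[X_K,Y_K],Y_C)$. Then
\[
\sH(X^Y)=\sH(X)\qquad\text{and}\qquad[X_K,Y_K]^\top=[Y_K,X_K].
\]
In particular, $\sH(X_A)$ and $\sH(X_C)$ are functions of $\sG(X)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:rsk}(c), $\sG(X^Y)=\sG(Y)=\sG(X)$. The middle blocks of $X^Y$ and $X$ have the same $\sH$. Now enlarge $J$ from $K$ to $L$ one row at a time. At each step, $\sH$ of the new block is determined by its shape and by $\sH$ of the old block. This is Proposition~\ref{prop:rsk}(a), applied after a half-turn if the new row is at the bottom. Hence $\sH(X^Y)=\sH(X)$. Restricting to $A$ and $C$ gives the last assertion.

Transposition exchanges $\sH$ and $\sV$ and fixes $X_K$ and $Y_K$. The second identity therefore follows from uniqueness in Proposition~\ref{prop:rsk}(b).
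\end{proof}

\section{Invariance results for half-space models}\label{sec:main}

\subsection{Settings and notation}

Fix a finite alphabet $\Lambda$ with parameters $(\alpha_p)_{p\in\Lambda}$. Let $U$ be a symmetric set of nonempty product sets $u=I_u\times J_u\subseteq\Lambda^2$. We still call these boxes, and we call their elements cells. We assume that for each $p\in\Lambda$ the set $U$ contains the box
\[
\ell_p=\{p\}\times\bigcup\{J_u:u\in U,\ p\in I_u\}.
\]
The relations $\le$ and $\sim$, and the law of the symmetric environment $M$ on $\bigcup U$, are defined as before. They do not require an order on $\Lambda$. A set of boxes is \emph{connected} if its intersection graph is connected, and \emph{link-connected} if it is connected under $\sim$.

A \emph{frame} $S$ arranges each $I_u$ and $J_u$ as a word, with $J_u=I_{u^\top}$ as words. It also assigns a sign $\epsilon_{uw}=\epsilon_{wu}$ to each intersecting pair. We require the following.
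\begin{enumerate}
\item[(F1)] Let $u$ meet $w$, and reverse both words of $w$ if $\epsilon_{uw}=-1$. Then $I_u,I_w$ are factors of a common word, and so are $J_u,J_w$.
\item[(F2)] $\epsilon_{uv}\epsilon_{vw}=\epsilon_{uw}$ whenever $u,v,w$ have a common cell.
\item[(F3)] $\epsilon_{u^\top w^\top}=\epsilon_{uw}$, and $\epsilon_{uu^\top}=1$ whenever $u$ meets $u^\top$.
\end{enumerate}
A frame determines the $k$-paths of each box as sets of cells, and hence passage values $\bZ^S=(Z^S(\bk))_{\bk}$. A half-turn of a box does not change its $k$-paths.

Two frames are \emph{compatible} if, for every linked pair $u\sim w$, they have the same sign $\epsilon_{uw}$ and the same set of letters preceding $I_u\cap I_w$ in $I_u$. This is an equivalence relation. We will deduce Theorem~\ref{thm:main} from the following.

\begin{theorem}\label{thm:frames}
If $S$ and $S'$ are compatible frames, then $\bZ^S\eqd\bZ^{S'}$.
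\end{theorem}

\subsection{Flips}

A \emph{zone} of a frame is a pair of words $(K,L)$ with $B=K\times L\subseteq\bigcup U$, together with a partition of the boxes meeting $B$ into two sets $\cH$ and $\cV$. We require that $K$ and $L$ are disjoint or that one is a factor of the other. We also require that, after a half-turn of the box if necessary,
\[
K\preceq I_h,\ \ J_h\preceq L\quad(h\in\cH),\qquad\qquad I_v\preceq K,\ \ L\preceq J_v\quad(v\in\cV).
\]
Then $B^\top$ is also a zone, with $\cV^\top$ and $\cH^\top$ in the roles of $\cH$ and $\cV$.

The \emph{flip} at this zone has two halves. The first half reverses the letters of $K$ in $I_h$, reverses the letters of $L$ in $J_v$, and negates $\epsilon_{hv}$, for all $h\in\cH$ and $v\in\cV$. The second half does the same for $B^\top$.

\begin{proposition}\label{prop:flip}
The flip of a frame $S$ is a frame $\tilde S$ compatible with $S$, and $\bZ^{\tilde S}\eqd\bZ^S$.
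\end{proposition}

\begin{proof}
\emph{The frame conditions.} Consider the first half, and let $z$ meet $h\in\cH$. Since $J_z$ meets $L$, one of three cases occurs: $z\in\cH$ and $I_z\supseteq K$; or $z\in\cV$ and $I_z\subseteq K$; or $I_z\cap K=\emptyset$. In each case, reversing $K$ in the common word of (F1) gives a common word for the new $I_h$ and $I_z$, with the new sign. If $z\sim h$, the second case is excluded. Then the sign is unchanged, and no letter changes side relative to $I_h\cap I_z$. The $J$-words are treated in the same way.

Property (F2) survives, because three boxes with a common cell either all meet $B$ or include no pair from $\cH\times\cV$. Since $K$ and $L$ are nested or disjoint, each stays consecutive when the other is reversed. So the same argument applies to the second half. The two halves together commute with transposition, and they negate $\epsilon_{uu^\top}$ twice or not at all. Thus $\tilde S$ is a frame compatible with $S$.

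\emph{The law.} Suppose first that $K=L$. Every box other than $B$ that meets $B$ lies in $\cH\cap\cV^\top$ or in $\cV\cap\cH^\top$, so the two halves cancel on it. The box $B$, if present, makes a half-turn. Hence $\bZ^{\tilde S}=\bZ^S$.

Exchanging $B$ and $B^\top$ if necessary, we may now assume that $K\cap L=\emptyset$ or $L=AKC\ne K$. Put $L^*=L$ in the first case and $L^*=A\bar KC$ in the second. Let $X$, $X^\flat$ and $X^\sharp$ be the restrictions of $M$ to
\[
(K,L),\qquad(\bar K,L^*),\qquad(K,\overline{L^*}),
\]
respectively. Let $M_{\rm out}$ denote the weights outside $B\cup B^\top$, which are independent of $X$. We claim that there is a function $F$ with
\begin{equation}\label{eq:F}
\bZ^S=F\bigl(\sG(X),\sV(X),M_{\rm out}\bigr),\qquad
\bZ^{\tilde S}=F\bigl(\sG(X^\flat),\sV(X^\sharp),M_{\rm out}\bigr).
\end{equation}
This suffices. Indeed, Lemma~\ref{lem:strip} gives $\sG(X^\flat)\eqd\sG(X)$. Since $X^\sharp$ is the half-turn of $X^\flat$, the data $\sG(X^\sharp)$ and $\sG(X^\flat)$ determine each other. Lemma~\ref{lem:strip} applied to $X^\sharp$ then shows that the conditional law of $\sV(X^\sharp)$ given $\sG(X^\flat)$ is $\kappa_a(\lambda(X^\flat),\cdot)$, with the same $a$ as for $X$.

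To prove \eqref{eq:F}, fix $\bk$ and call $u$ \emph{active} if $k_u>0$. If active boxes occur in both $\cH$ and $\cV$, their paths must meet, so no disjoint family exists in either frame. The same holds for $\cH^\top$ and $\cV^\top$. We exclude these cases.

If $K\cap L=\emptyset$, no box meets both $B$ and $B^\top$. After the flip, the boxes of $\cH$ read $X^\flat$ where they previously read $X$, and the boxes of $\cV$ read $X^\sharp$. Their transposes read the transposed arrays, and nothing else changes. Proposition~\ref{prop:rsk}(c), applied to $B$ and to $B^\top$, gives \eqref{eq:F}.

Now let $L=AKC\ne K$. Then $\cV^\top\subseteq\cH$. A box $h\in\cH\setminus\cV^\top$ either has $J_h\subseteq A$ or $J_h\subseteq C$, or else has $h^\top\in\cH$ and $K\subseteq I_h,J_h\subseteq L$. In each case it reads $X^\flat$ in $B$ and $(X^\flat)^\top$ in $B^\top$ after the flip. The boxes of $\cV$ read $X^\sharp$.

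Suppose that no box of $\cV\cup\cV^\top$ is active. It is enough to show that $Z^S(\bk)$ depends on $X$ only through $\sG(X)$. Let $Y$ be as in Lemma~\ref{lem:exchange}. All active boxes meeting $B$ cross it horizontally. So we may replace the array $X$ in $B$ by $X^Y$ without changing $Z^S(\bk)$. The environment need no longer be symmetric. By the second identity of Lemma~\ref{lem:exchange}, the array now in $B^\top$ is the transpose of
\[
(X_A,[Y_K,X_K],X_C)=Y^X .
\]
All active boxes meeting $B^\top$ cross it vertically, and $\sH(Y^X)=\sH(Y)$. So we may replace this array by $Y^\top$. The result is the symmetric environment with $Y$ in $B$, as required.

Finally, suppose that a box of $\cV$ is active; the case of $\cV^\top$ follows by transposition. The boxes of $\cV$ meet $B\cup B^\top$ only in $B$. Any other active box misses $B$, and if it meets $B^\top$ then it crosses $A\times K$ or $C\times K$ vertically. So $Z^S(\bk)$ is a function of $\sV(X)$, $\sH(X_A)$, $\sH(X_C)$ and $M_{\rm out}$. The value $Z^{\tilde S}(\bk)$ is the same function of $\sV(X^\sharp)$, $\sH(X^\flat_A)$, $\sH(X^\flat_C)$ and $M_{\rm out}$. The last assertion of Lemma~\ref{lem:exchange} now gives \eqref{eq:F}.
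\end{proof}

The next lemma lets us recognize zones almost entirely from the underlying sets.

\begin{lemma}\label{lem:zone}
Let $\cH_0$ be a nonempty connected set of boxes, and let $L=\bigcup_{h\in\cH_0}J_h$. Let $K$ be a nonempty set of letters that is contained in $I_h$ for every $h\in\cH_0$ and is consecutive in one of these words. Suppose that the boxes meeting $B=K\times L$ are partitioned into $\cH\supseteq\cH_0$ and $\cV$. Assume that each box of $\cH$ is $\ge$ some box of $\cH_0$, and that $I_v\subseteq K$ and $L\subseteq J_v$ for each $v\in\cV$. Then $K$ and $L$ can be ordered to form a zone with this partition.
\end{lemma}

\begin{proof}
Choose $p\in K$, with $p\in L$ if possible, and put $\ell=\ell_p$. Read each $h\in\cH$ with a half-turn if $\epsilon_{h\ell}=-1$, adjusting its signs accordingly. Two intersecting boxes of $\cH$ have a common cell with $\ell$, so their sign is now $1$. By connectedness and (F1), $K$ is the same factor of every $I_h$. Each $J_h$ is a factor of $J_\ell$, and hence so is $L$. This orders $K$ and $L$.

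Let $v\in\cV$. Two intersecting boxes of $\cH_0$ have a common cell with $v$, so $\epsilon_{vh}$ is constant on $\cH_0$. After a half-turn of $v$ it equals $1$. Then $I_v\preceq K$, and $J_h\preceq J_v$ for all $h\in\cH_0$. By connectedness, $L\preceq J_v$.

It remains to treat the case $K\cap L\ne\emptyset$. Suppose that $K\not\subseteq L$. If $h\in\cH_0$ and $J_h$ meets $K$, then $h^\top$ meets $B$. It is not in $\cH$, since that would give $K\subseteq J_h\subseteq L$. So it is in $\cV$, and $J_h\subseteq K$. By connectedness, $L\subseteq K$. Thus $K$ and $L$ are nested as sets.

Take $h\in\cH_0$ with $p\in J_h$. The boxes $h,\ell,\ell^\top$ share the cell $(p,p)$, so $\epsilon_{h\ell^\top}=1$ by (F2) and (F3). Therefore $K\preceq I_h\preceq I_{\ell^\top}=J_\ell$. Both $K$ and $L$ are factors of $J_\ell$, so one is a factor of the other.
\end{proof}

\subsection{Compatible frames are connected by flips}

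\begin{proof}[Proof of Theorem~\ref{thm:frames}]
By Proposition~\ref{prop:flip}, it suffices to turn $S$ into $S'$ by flips.

\medskip
\noindent\emph{Step 1: matching the signs.} The closure argument in this step is modeled on Gallai's implication classes \cite{Gallai}. Put $\delta_{uw}=\epsilon_{uw}\epsilon'_{uw}$. Then $\delta$ satisfies (F2) and (F3), and it equals $1$ on equal or linked pairs. Call $v<h$ a \emph{cover} if no box lies strictly between them. The boxes of a chain have a common cell. So if $\delta\not\equiv1$, there is a cover $v_0<h_0$ with $\delta_{v_0h_0}=-1$. We show how to reduce the number of such covers.

Choose a maximal pair of link-connected sets $\cH_0\ni h_0$ and $\cV_0\ni v_0$ such that
\[
v<h\quad\text{and}\quad\delta_{vh}=-1\qquad\text{for all }h\in\cH_0,\ v\in\cV_0 .
\]
We first check the following.
\begin{itemize}
\item[$(*)$] A box $z$ that is linked to some $h\in\cH_0$ and meets some $v\in\cV_0$ belongs to $\cH_0$. The same holds with the two sets exchanged.
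\end{itemize}
The boxes $z,h,v$ share the cells $(I_z\cap I_v)\times(J_z\cap J_h)$. Hence $\delta_{vz}=-1$, so $z$ is neither equal nor linked to $v$. Since $z<v$ would give $z<h$, we have $v<z$. If $v_1\in\cV_0$ is linked to $v$, then $z$ meets $v_1$, because $I_z\supseteq I_v$ and $J_{v_1}\supseteq J_h$. So the same conclusions spread to all of $\cV_0$, and $z\in\cH_0$ by maximality. The second assertion is symmetric.

Let $K=\bigcup_{v\in\cV_0}I_v$ and $L=\bigcup_{h\in\cH_0}J_h$. Suppose that $z\notin\cH_0\cup\cV_0$ meets $K\times L$. Then $z$ meets some $h\in\cH_0$ and some $v\in\cV_0$, and by $(*)$ it is linked to neither. So $z>h$, or $z<v$, or $v<z<h$. In the last case, $z$ meets each $v_1\in\cV_0$ linked to $v$. It is not linked to $v_1$, by $(*)$, and $z<v_1$ would give $v<v_1$. Hence $v_1<z$. Continuing along links gives $v_0<z$, and symmetrically $z<h_0$. This is impossible for a cover.

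The boxes meeting $K\times L$ thus split into the set $\cH$ of those $\ge$ some box of $\cH_0$, and the set $\cV$ of those $\le$ some box of $\cV_0$. The set $K$ is consecutive in $I_{h_0}$, being a connected union of factors. By Lemma~\ref{lem:zone} we have a zone, and we flip it.

A cover in $\cV\times\cH$ must lie in $\cV_0\times\cH_0$. So the flip can change $\delta$ only on covers where it was $-1$. The cover $v_0<h_0$ is negated exactly once. Otherwise $h_0^\top\in\cV_0$, and then $\delta_{h_0^\top h_0}=-1$ contradicts (F3). Repeating the procedure, we reach $\epsilon=\epsilon'$.

\medskip
\noindent\emph{Step 2: matching the words.} Call two letters of $I_u$ \emph{inverted in $u$} if $S$ and $S'$ order them differently. Since $\epsilon=\epsilon'$, a pair of letters belonging to the $I$-words of two intersecting boxes is inverted in both or in neither. We reduce the total number of inversions while keeping all signs.

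If $S\ne S'$, some box $h_0$ has an inverted pair $p,q$ that is adjacent in $S$. Let $\cH$ be the connected component of $h_0$ among the boxes $h$ with $p,q\in I_h$, and put $L=\bigcup_{h\in\cH}J_h$. Call a letter $r\ne q$ \emph{good} if it lies in $I_h$ for all $h\in\cH$, and lies on the same side of $q$ as $p$ in $I_{h_0}$ in both frames. In particular, $p$ is good.

Suppose that $r$ is good and that $z\notin\cH$ meets $\{r\}\times L$. Then $z$ meets some $h\in\cH$. If $q\in I_z$, then also $p\in I_z$ and so $z\in\cH$; hence $q\notin I_z$. As $r,q$ are inverted in $h$, the letter $q$ lies on different sides of $I_h\cap I_z$ in the two frames. Compatibility excludes $z\sim h$, so $z<h$. Then $z$ meets every box of $\cH$ that meets $h$. Repeating the argument gives $z<h$ for all $h\in\cH$. It follows that $L\subseteq J_z$ and that all letters of $I_z$ are good.

Let $K_1$ be the smallest set that contains $p$ and contains $I_z$ for each $z\notin\cH$ meeting $K_1\times L$. By the previous paragraph, all its letters are good. It is a connected union of factors, so it is consecutive in $I_{h_0}$ in both frames. Define $K_2$ in the same way, with $p$ and $q$ exchanged. In $S$, the factor $K_1$ ends at $p$ on the side facing $q$, and $K_2$ ends at $q$ on the side facing $p$. So they are disjoint and adjacent. Every pair in $K_1\times K_2$ is inverted in every $h\in\cH$.

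By Lemma~\ref{lem:zone}, each of $K_1\times L$, $K_2\times L$ and $(K_1\cup K_2)\times L$ is a zone with horizontal set $\cH$. The four sets $K_1,K_2,K_1\cup K_2,L$ are pairwise nested or disjoint, so the lemma still applies after any of these zones is flipped. Flip all three. A box that is vertical for one of the zones is vertical for exactly two. Hence the reversals of $L$ cancel, and so do the sign changes. The net effect on the $I$-words is to exchange the blocks $K_1$ and $K_2$ in $I_h$ for each $h\in\cH$. This removes inversions and creates none. Repeating the procedure, we reach $S'$.
\end{proof}

\subsection{From rearrangements to frames}

Let $U$ be a finite symmetric set of boxes in $\Z^2$. Join two points of $\bigcup U$ if they lie in the same column of one box. The resulting connected components are vertical segments, which we call the \emph{lines} of $U$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
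The map $\sigma$ sends the lines of $U$ onto those of $U'$. A line crosses every box that it meets, so we may add all lines and their transposes to $U$ and $U'$ without affecting (C).

Let $\Lambda$ be the set of lines, and give a line in column $i$ the parameter $\alpha_i$. Label a point $x$ by the pair consisting of the line through $x$ and the line through $x^\top$. This labeling is injective, and it turns $U$ into a family as in Theorem~\ref{thm:frames}. The positions of the boxes in $U$ and in $U'$ give two frames $S$ and $S'$, both with all signs $1$. The two sides of the desired identity have the laws of $\bZ^S$ and $\bZ^{S'}$. It remains to make the frames compatible by half-turns.

Put $\phi(u)=I_u\sqcup(\Lambda\setminus J_u)$, a subset of two disjoint copies of $\Lambda$. Then $u\le w$ if and only if $\phi(u)\subseteq\phi(w)$. Let $u\sim w$, and take a common cell $(p,q)$. Give a letter of $I_u\triangle I_w$ the sign $+$ if it lies on the same side of $p$ in both frames, and $-$ otherwise. Treat $J_u\triangle J_w$ likewise, using $q$. These signs do not depend on the common cell chosen. Every element of
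\[
\phi(u)\setminus\phi(w)=(I_u\setminus I_w)\sqcup(J_w\setminus J_u)
\]
has the same sign as every element of
\[
\phi(w)\setminus\phi(u)=(I_w\setminus I_u)\sqcup(J_u\setminus J_w).
\]
For two elements of the same copy, this holds because they lie on opposite sides in each frame. For elements of different copies, it is (C) for $(u,w)$ or for $(w,u)$. Both sets are nonempty, so all these elements have a common sign $\eta(u,w)=\eta(w,u)$.

We claim that $\eta(u,w)$ does not depend on $w$. Suppose that $\eta(u,w)=+$ and $\eta(u,v)=-$. Assume first that neither $I_w$ nor $I_v$ contains $I_u$. Then $I_u$ has two proper nonempty initial segments in $S$, of which one is initial in $S'$ and the other is final in $S'$. This is impossible, since they are nested. The same argument applies to rows.

So one of $I_v,I_w$ contains $I_u$, and one of $J_v,J_w$ contains $J_u$. Thus $u,v,w$ have a common cell, which we use to compute all signs. The sets $\phi(u)\triangle\phi(w)$ and $\phi(u)\triangle\phi(v)$ carry opposite signs, so they are disjoint. Therefore $\phi(w)\setminus\phi(v)$ contains $\phi(w)\setminus\phi(u)$, and $\phi(v)\setminus\phi(w)$ contains $\phi(v)\setminus\phi(u)$. Hence $v\sim w$, and $\phi(v)\triangle\phi(w)$ carries both signs. This contradiction proves the claim.

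Write $\eta_u$ for the common value, with $\eta_u=+$ if $u$ has no links. Then $\eta_{u^\top}=\eta_u$, and $\eta_u=\eta_w$ whenever $u\sim w$. In $S'$, apply a half-turn to each box with $\eta_u=-$, and set $\epsilon'_{uw}=\eta_u\eta_w$. The result is a frame compatible with $S$, and its passage values are still $\bZ^{S'}$. Theorem~\ref{thm:frames} completes the proof.
\end{proof}

\subsection{Necessity of the condition}\label{sec:converse}

We now prove that (2) implies (3) in Theorem~\ref{thm:class}, for all three models. Pull the boxes $u_a'$ back by $\tau\times\tau$. Then $\Z$ carries two orders, the usual one and the pulled-back one. For a nonnegative symmetric array $m$, let $Z_m(u)$ and $Z'_m(u)$ be the \emph{last passage} values of a box $u$ from the first list and of its pulled-back partner, each taken in its own order.

\begin{lemma}\label{lem:support}
Suppose that the laws for the pair $u,w$ agree for all $\alpha,c$. Let $m$ be a finitely supported symmetric array with entries in $\{0,1\}$. Then there is a nonnegative symmetric array $M$, with the same row sums and trace as $m$, such that
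\[
Z'_M(u)=Z_m(u)\qquad\text{and}\qquad Z'_M(w)=Z_m(w).
\]
\end{lemma}

\begin{proof}
Work on a finite index set containing all relevant indices. Let $r_i$ be the row sums and $t$ the trace. In the geometric model an array has probability proportional to $c^t\prod_i\alpha_i^{r_i}$, and the claim follows by comparing coefficients.

In the exponential model the density is proportional to $\exp(-ct-\sum_i\alpha_ir_i)$. By uniqueness of Laplace transforms, the maps $(Z(u),Z(w),r,t)$ and $(Z'(u),Z'(w),r,t)$ push Lebesgue measure on the orthant to the same measure. Both maps are continuous and proper. Their images therefore both equal the support of that measure.

For the polymer, use the parameters $\varepsilon\alpha,\varepsilon c$. Then $\varepsilon\log Z$ converges in law to the exponential model as $\varepsilon\downarrow0$, which reduces this case to the previous one.
\end{proof}

First take $u=w$, and let $m$ be supported on one unordered pair of indices, possibly equal. The row sums and trace force $M=m$. So $u$ and its partner contain the same unordered pairs. These pairs determine $\{I_u,J_u\}$. Indeed, the diagonal pairs give $I_u\cap J_u$, and on the remaining indices the pairs form a complete bipartite graph with parts $I_u\setminus J_u$ and $J_u\setminus I_u$. This proves the first assertion of (3), using only one-point laws. After transposing some $u_a'$, each box equals its partner as a set.

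We prove (C) with the following test. For a set $N$ of three or four indices, consider the nonnegative symmetric arrays supported on $N^2$ with all row sums $1$ and trace $4-|N|$. They form a triangle. Its vertices are the three matchings $ab|de$ of $N$, where one pair is a repeated index if $|N|=3$. The barycentric coordinate of $ab|de$ is $M_{ab}=M_{de}$. At this vertex, $Z(u)=2$ exactly when $u$ contains comparable points representing the two pairs. Lemma~\ref{lem:support} gives:
\begin{itemize}
\item[(T)] If, on the triangle, $Z(w)$ and $Z'(w)$ both equal $M_{ab}$ or both equal $1-M_{ab}$, then $Z(u)=Z'(u)$ at the vertex $ab|de$.
\end{itemize}

Write $u=I\times J$. Suppose that (C) fails for $x=(i,j)\in u$ and $y=(p,q)\in u\cap w$. Choose such a violation, for this pair of boxes, with $N=\{i,j,p,q\}$ as small as possible. Replacing $y$ by any other point of $u\cap w$ gives another violation. Two indices cannot give a violation, so $|N|\ge3$.

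If $i\in J_w$ and $j\in I_w$, then $i$ is on the same side of $p$ as of $j$, and $j$ is on the same side of $q$ as of $i$. So $x,y$ are incomparable in both orders. After transposing both boxes if necessary, we may therefore assume $j\notin I_w\cup J_w$. Four cases remain.

\medskip
\noindent\emph{Case 1: $p=q$.} Here $p$ is the middle element of $N$ in exactly one order. If $i\notin J_w$, then $Z(w)=M_{pp}$, and the vertex $pp|ij$ contradicts (T). If $i\in J_w$, then $Z(w)=M_{pp}+M_{pi}=1-M_{pj}$, and $j$ is never the middle element. So $i$ is the middle element in exactly one order, and in particular $i\in J$. The vertex $ii|pj$ contradicts (T).

\medskip
\noindent\emph{Case 2: $i=j$.} Here $i$ lies between $p$ and $q$ in exactly one order. Since $i\notin I_w\cup J_w$, this forces $q\notin I_w$ and $p\notin J_w$. So $Z(w)=M_{pq}$, and $ii|pq$ contradicts (T).

\medskip
\noindent\emph{Case 3: $i=q$.} Here $q$ is the middle element in exactly one order. If $j$ is the middle element in the other, then $j\in I$ and $p\notin J_w$. So $Z(w)=M_{pq}$, and $jj|pq$ contradicts (T).

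Otherwise $p$ is the middle element in the other order, and $p,q\in I\cap J$. If $I_w\cap J_w\ne\emptyset$, it contains an index weakly between $p$ and $q$. Then $u\cap w$ contains a diagonal point, and Case~1 applies. So $I_w$ and $J_w$ are disjoint. In one order $J_w$ lies between $I_w$ and $j$, and in the other $I_w$ lies between $J_w$ and $j$. Hence both are contained in $J$.

Since $w$ is not a single point, $I_w\cup J_w$ contains a third index $r$. Suppose that $r\in J_w$. On the triangle of $\{p,q,r,j\}$ we have $Z(w)=1-M_{pj}$. In one order $q$ and $r$ both lie between $p$ and $j$, so the vertex $pj|qr$ has passage value $1$ in $u$. In the other order the points $(q,r),(p,j)\in u$ are comparable, so its value is $2$. This contradicts (T). If $r\in I_w$, exchange the roles of $p$ and $q$.

\medskip
\noindent\emph{Case 4: $|N|=4$.} We first show that $u$ contains no transpose of a point of $\{i,p\}\times\{j,q\}$. For $a\in I\setminus I_w$, let $s(a)=\pm$ record whether $a$ is on the same side of $I_w$ in both orders. Define $t(b)$ likewise for $b\in J\setminus J_w$. A violation at $(a,b)$ means $s(a)\ne t(b)$.

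Suppose that $a\in\{i,p\}\cap J$ and $b\in\{j,q\}\cap I$. Minimality of $N$ gives $a\notin J_w$ and $b\notin I_w$, since otherwise we could replace $y$ by $(p,a)$ or $(b,q)$. It also gives $s(i)=t(a)$ and $s(b)=t(j)$. So $(b,a)$ is a violation, and minimality forces $(a,b)=(i,j)$. In particular $p\notin J$, since otherwise we could have chosen $a=p$. Then $i,j\in J$ lie on the same side of $p$ in each order. This gives $s(i)=s(j)=t(j)$, a contradiction.

It follows that $Z(u)\ne Z'(u)$ at both vertices $ij|pq$ and $iq|pj$. If $i\notin J_w$, then $Z(w)=M_{pq}$. If $i\in J_w$ and $q\notin I_w$, then $Z(w)=1-M_{pj}$. Either possibility contradicts (T).

Finally, suppose that $i\in J_w$ and $q\in I_w$. Minimality gives $i\notin J$ and $q\notin I$. In each order, $p$ then lies between $i$ and $q$, and $q$ lies between $i$ and $j$. So $x,y$ are incomparable in both orders, which is again a contradiction. This proves (C).

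\subsection{Proofs of the remaining statements}\label{sec:intro-proofs}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Theorem~\ref{thm:main} shows that (3) implies (1), and (1) trivially implies (2). Subsection~\ref{sec:converse} shows that (2) implies (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ordered}]
The argument following Lemma~\ref{lem:support} shows that $\tau\times\tau$ maps each $u_a$ onto $u_a'$ or its transpose. That argument did not exclude single points. In an ordered family, the points $x,y$ in (C) are never comparable. For instance, if $x$ were southwest of $y$, the lower-left corner of $u$ would be strictly southwest of that of $w$. So (C) holds, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
We construct an admissible rearrangement. The \emph{type} of a line in column $i$ consists of three things: the set $\cA$ of boxes it meets; the set of linked pairs $(u,w)$ with $u\in\cA$ and $i<\min I_w$; and its parameter. The set $\cA$ is connected. We claim that $U$ and $f(U)$ have equally many lines of each type.

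For a connected set $\cA$, the lines meeting all its boxes correspond to the integers in $G=\bigcap_{u\in\cA}I_u$. Apply inclusion--exclusion over the other boxes that meet a box of $\cA$, and over the linked pairs. This reduces the claim to the following statement. For every connected $\cA$ and every set $\mathcal P$ of linked pairs $(u,w)$ with $u\in\cA$, the multiset of parameters on
\[
E=\{i\in G:\ i<\min I_w\text{ for all }(u,w)\in\mathcal P\}
\]
is preserved by $f$.

The hypotheses are symmetric in $f$ and $f^{-1}$, so we may assume $G\ne\emptyset$. The $\le$-minimal boxes of $\cA$ have the same intersection $G$ of column sets. They are link-connected, because minimal boxes below two intersecting boxes of $\cA$ intersect. By (ii) they move by a common vector, and $G$ moves with them.

For $(u,w)\in\mathcal P$, choose a minimal $v\le u$. We cannot have $w\le v$. If $w\sim v$, then $w$ moves with $G$. If $v\le w$, the constraint fails on all of $G$, before and after the shift. If $v\cap w=\emptyset$, the constraint holds on all of $G$ or on none of it, and (iii) preserves which of these occurs.

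Thus $E$ also moves with $G$. If nonempty, it has the form $[\min I_u,\max I_w]$ or $[\min I_u,\max I_w]\setminus I_w$, with $u,w$ equal or joined by links. Condition (iv) now proves the claim.

Choose a type-preserving bijection between the lines of $U$ and those of $f(U)$. Through the labeling of points by pairs of lines, it defines a rearrangement $\sigma$ with $\sigma u=f(u)$ that respects the parameters. For $u\sim w$, each column of $u$ outside $w$ stays on its side of $w$. By transposition, so does each row. Hence (C) holds, and Theorem~\ref{thm:main} applies.
\end{proof}

Finally, we check that Theorem~\ref{thm:shift} contains \cite[Theorems~3.13, 3.14 and~3.16]{Lou}, from which Theorems~1.2--1.5 of that paper are derived. It suffices to treat finite subfamilies, to which we add their transposes.

In those theorems every given box is $\le$ one diagonal square, both before and after the shift. Hence $u\le w^\top$ for all given boxes $u,w$. The boxes are divided into layers, and each layer moves rigidly. Two different layers either cross throughout or are disjoint throughout, in the same way before and after. This gives (i). Linked boxes lie in one layer or in its transpose, which gives (ii). A box that crosses one of two linked boxes and misses the other lies in that same layer, which gives (iii). Condition (iv) is automatic in the two homogeneous theorems. In Theorem~3.16 it is part of the hypothesis on the completed layers.

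\end{document}
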